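\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\odd}{\operatorname{odd}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{OPT}_{\mathrm{LP}}}
\title{A Short Proof for Prize-Collecting TSP below 1.556}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In the prize-collecting traveling salesperson problem, one pays the length of a rooted tour and a penalty for every vertex that it skips. Li proved an LP-relative guarantee of $1.55576$ using a tree decomposition and a computer-verified choice of parameters. Alimi then reached $3/2$ using two primal-dual phases and a new integrality theorem. We show that one tree and one ordinary matching already give $5-2\sqrt3<1.536$. The proof is a short induction, which reproves Alimi's tree estimate, followed by the arithmetic--geometric mean inequality. The additional ingredient is that an optimal LP solution cannot be improved by scaling it up. Since Li's theorem names a particular algorithm, we also give a short proof of the factor $1.55576$ for that algorithm. There, the computer verification is replaced by a comparison of nine lines with a parabola.
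\end{abstract}

\section{Introduction}
\subsection{Model and LP relaxation}

An instance of the prize-collecting traveling salesperson problem (PCTSP) consists of a complete graph $G=(V,E)$ with metric lengths $c\ge0$, a root $r$, and penalties $\pi\ge0$ with $\pi_r=0$. We seek a tour through $r$ for which the length plus the penalties of the skipped vertices is smallest, and we call this minimum $\OPT$. The tour may stay at $r$ or run back and forth along one edge.

Let $\delta(S)$ be the set of edges with exactly one end in $S$, and let $z(F)$ be the sum of a vector $z$ over a set or multiset $F$. The \emph{cut relaxation} minimizes $c^\top x+\sum_v\pi_v(1-y_v)$ subject to
\begin{equation}\label{eq:cut}
 x(\delta(S))\ge2y_v\quad(v\in S\subseteq V\setminus\{r\}),\qquad
 x\ge0,\qquad 0\le y\le1,\qquad y_r=1.
\end{equation}
The relaxation in \cite{BKN,Li} has the further constraints
\begin{equation}\label{eq:deg}
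 x(\delta(v))=2y_v\quad(v\ne r),\qquad x(\delta(r))\le2.
\end{equation}
We write $\LP$ for its value, which lies between the value of the cut relaxation and $\OPT$. Both programs are solvable in polynomial time, because separation is a minimum cut problem~\cite{GLS}.

\subsection{Related work}

Threshold rounding gave the factor $5/2$ of Bienstock, Goemans, Simchi-Levi, and Williamson~\cite{BGSW}, and the primal-dual method gave the factor $2$ of Goemans and Williamson~\cite{GW}. After improvements in \cite{ABHK,Goemans}, Blauth and N\"agele~\cite{BN} reached $1.774$ by decomposing the LP solution into trees. Blauth, Klein, and N\"agele~\cite{BKN} pruned these trees and obtained $1.599$. Li~\cite{Li} removed a preprocessing step from their algorithm and proved the factor $1.55576$. His proof mixes $17$ parameter pairs and uses a program to check an inequality on $37$ intervals; his argument without a computer gives $1.56$.

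Alimi~\cite{Alimi} recently obtained $3/2$, and slightly less, by a different algorithm. He first grows a primal-dual tree and bounds its length together with that of some copied edges. He then runs a second growth, computes a join with discounts on a laminar family, and attaches a doubled forest. This second part rests on an integrality theorem proved for the purpose. His ratio is better than those below; our aim is a short proof of Li's result.

\subsection{Our results}

Li's main theorem \cite[Theorem~1]{Li} supplies a polynomial-time LP-relative $1.55576$-approximation, and it names the algorithm that achieves this. Our first theorem gives the approximation result, with a better factor, by a different algorithm. In each statement, $\ALG$ is the objective value of the returned tour.

\begin{theorem}\label{thm:new}
Algorithm~\ref{alg:new} is deterministic, takes polynomial time, and achieves
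\[
 \ALG\le(5-2\sqrt3)\,\LP\le1.536\,\LP .
\]
\end{theorem}

The proof needs no tree decomposition, splitting-off, or numerical search. Apart from solving the LP, it relies only on the classical results on matchings and joins. Our second theorem is Li's statement in full, for his algorithm and any admissible tree decomposition.

\begin{theorem}[Li]\label{thm:li}
Algorithm~\ref{alg:li} takes polynomial time and achieves
\[
 \ALG\le1.55576\,\LP\le1.55576\,\OPT .
\]
\end{theorem}

The two proofs share only the facts \eqref{eq:join} and \eqref{eq:cross} below, so either can be read alone. Neither uses a computer or assumes a result of \cite{Li} or \cite{Alimi}.

\subsection{Why the proofs are shorter}

\paragraph{Parity correction.}
For a multigraph $H$, let $c(H)$ be its length and $\odd(H)$ its set of odd-degree vertices. We write $H+K$ for $H$ with the edge multiset $K$ added, and $\chi^K$ for the multiplicity vector of $K$. Let $R$ be a tree containing $r$, and let $J$ be a shortest perfect matching on $\odd(R)$. Shortcutting an Euler tour of $R+J$ gives a tour on $V(R)$ of length at most $c(R)+c(J)$, which we call the \emph{tour of $R$}. Call a set $S\subseteq V\setminus\{r\}$ \emph{$R$-odd} if $\delta(S)$ contains an odd number of edges of $R$; equivalently, $|S\cap\odd(R)|$ is odd. By the theorem of Edmonds and Johnson~\cite{EJ} and the triangle inequality,
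\begin{equation}\label{eq:join}
 c(J)\le c^\top z\quad\text{whenever $z\ge0$ and $z(\delta(S))\ge1$ for all $R$-odd sets $S$.}
\end{equation}

Given $(x,y)$ satisfying \eqref{eq:cut}, put $h(S)=\max_{v\in S}y_v$ and $U_t=\{v:y_v\ge t\}$ for $t\in[0,1]$. Then $x(\delta(S))\ge2h(S)$, so $x/2$ misses the requirement in \eqref{eq:join} by at most $1-h(S)$. As in \cite{Li,Alimi}, the shortfall is made up one threshold at a time:
\begin{equation}\label{eq:cross}
 \text{if $\odd(R+K)\subseteq U_t$, then $K$ meets $\delta(S)$ for every $R$-odd $S$ with $h(S)<t$.}
\end{equation}
Indeed, all vertices of such a set are even in $R+K$. Hence $R+K$ has an even number of edges in $\delta(S)$, whereas $R$ has an odd number.

\paragraph{Our mechanism.}
Alimi's tree estimate, with weights $w_v$ of our choice, bounds the objective by $\frac32c^\top x$ plus a charge for each vertex. The charge is $2(1-y_v)w_v$ inside the tree and $\pi_v-y_vw_v$ outside it. We equalize the two by taking $w_v=\pi_v/(2-y_v)$. The common charge is then $2/(2-y_v)$ times the LP penalty, which is too much when $y_v$ is just below $1$. However, an \emph{optimal} LP solution satisfies $\sum_{y_v<1}\pi_vy_v\le c^\top x$. A small increase in the coefficient of $c^\top x$ therefore pays for the excess, and the whole second part of Alimi's proof can be dropped.

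\paragraph{Li's algorithm.}
For Theorem~\ref{thm:li} we keep Li's potential function and his fractional join. We write the join in a form whose feasibility can be read off threshold by threshold. We then pass to reciprocal thresholds. The final inequality becomes the statement that a piecewise linear function lies below a parabola, and four parameter pairs suffice.

\paragraph{Overview.}
Sections~\ref{sec:alg}--\ref{sec:ratio} prove Theorem~\ref{thm:new}, and Section~\ref{sec:li} proves Theorem~\ref{thm:li}.

\section{The algorithm}\label{sec:alg}

We build the tree by the growth of Goemans and Williamson~\cite{GW}, written recursively in the local-ratio style (compare Gutner~\cite{Gutner}). The procedure $\textsc{Tree}(G,c,w)$ receives a loopless multigraph with root $r$, lengths $c\ge0$ that need not be metric, and vertex weights $w\ge0$. It sets $A=\{v\ne r:w_v>0\}$ and applies the first rule that fits.
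\begin{enumerate}
\item If $A=\varnothing$, return the tree consisting of $r$.
\item If an edge $e=uv$ has length zero, contract it to a vertex of weight $w_u+w_v$, which is the root if $r\in\{u,v\}$. Discard loops and recurse. If the resulting tree contains the contracted vertex, expand that vertex into $e$. Return the tree.
\item Otherwise, take the largest $\varepsilon$ for which
\[
 c'_e=c_e-\varepsilon|e\cap A|\qquad\text{and}\qquad w'_v=w_v-2\varepsilon\,\mathbf 1_{\{v\in A\}}
\]
are all nonnegative, and compute $\textsc{Tree}(G,c',w')$. Repeatedly delete leaves outside $A\cup\{r\}$, and return what remains.
\end{enumerate}

\begin{algorithm}[H]
\caption{One tree and one matching}\label{alg:new}
\begin{algorithmic}[1]
\State Find an optimal solution $(x,y)$ of the cut relaxation.
\State Set $w_v=\pi_v/(2-y_v)$ for all $v\in V$.
\State \Return the tour of $B=\textsc{Tree}(G,c,w)$.
\end{algorithmic}
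\end{algorithm}

No rule increases $|A|$, and each use of rule~3 either decreases $|A|$ or is followed by a contraction. Thus there are $O(|V|)$ calls. Each at most doubles a common denominator of the data, so the running time is polynomial.

\section{A joint bound on the tree and its parity correction}\label{sec:tree}

The next lemma is a form of Alimi's tree estimate \cite[Lemma~2.1 and Section~2.4]{Alimi}, and the degree count that ends the proof is his. The induction spares us from tracking dual variables and the order of mergers.

\begin{lemma}\label{lem:tree}
Let $B=\textsc{Tree}(G,c,w)$, let $(x,y)$ satisfy \eqref{eq:cut} on $G$, and let $r\in U\subseteq V$. There is a set $I\subseteq E(B)$ with $\odd(B+I)\subseteq U$ and
\begin{equation}\label{eq:tree}
 c(B)+c(I)-w(V(B))-w(V(B)\setminus U)\le c^\top x-w^\top y .
\end{equation}
\end{lemma}

\begin{proof}
We use induction on the recursion. Under rule~1, take $I=\varnothing$; then \eqref{eq:tree} reads $-w_r\le c^\top x-w_r$.

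Under rule~2, give the contracted vertex the value $\max\{y_u,y_v\}$, and put it in $U$ if $u$ or $v$ is in $U$. This preserves \eqref{eq:cut}, does not increase $c^\top x$, and does not decrease $w^\top y$. Take the set $I$ given by induction. If $e\in E(B)$, add $e$ to $I$ when this is needed to make the vertices of $\{u,v\}\setminus U$ even. This is possible even if both lie outside $U$, since their degrees then have the same parity. As $c_e=0$, the first three terms of \eqref{eq:tree} are as in the contracted instance, and $w(V(B)\setminus U)$ is at least as large. So \eqref{eq:tree} holds.

Under rule~3, we may replace $U$ by $U\cap V(B)$. Induction gives a set $I$ for the unpruned tree and the data $(c',w')$. Each deleted leaf has weight zero and lies outside $U$. Its edge therefore belongs to $I$, and we remove it from both the tree and $I$, which changes no parity. Next, as long as $I$ contains a path between two distinct vertices of $U$, remove that path from $I$. Now $\odd(B+I)\subseteq U$, inequality \eqref{eq:tree} holds for $(c',w')$, and each component of the forest $I$ has at most one vertex in $U$. Hence $|I|\le|Z|$, where $Z$ is the set of vertices outside $U$ that are incident with $I$.

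Passing from $(c',w')$ to $(c,w)$ changes the right side of \eqref{eq:tree} by $\varepsilon\sum_{v\in A}(x(\delta(v))-2y_v)\ge0$. It raises the left side by at most $\varepsilon\sum_{v\in A\cap V(B)}g(v)$, where
\[
 g(v)=\deg_{B+I}(v)-2-2\cdot\mathbf 1_{\{v\in Z\}} .
\]
The sum of $g$ over $V(B)\setminus\{r\}$ is at most $0$, because $|E(B)|=|V(B)|-1$ and $|I|\le|Z|$. It thus suffices to show that $g(v)\ge0$ for $v\in V(B)\setminus(A\cup\{r\})$. By the pruning, such a vertex has degree at least $2$ in $B$. If it lies in $Z$, its degree in $B+I$ is at least $3$ and even, hence at least $4$.
\end{proof}

\section{The approximation guarantee}\label{sec:ratio}

\begin{lemma}\label{lem:scale}
Every optimal solution $(x,y)$ of the cut relaxation satisfies $\sum_{v:\,y_v<1}\pi_vy_v\le c^\top x$.
\end{lemma}

\begin{proof}
Multiply $x$ and all values $y_v<1$ by $1+\varepsilon$. For small $\varepsilon>0$, the result satisfies \eqref{eq:cut}. The objective changes by $\varepsilon\bigl(c^\top x-\sum_{y_v<1}\pi_vy_v\bigr)$, which cannot be negative.
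\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:new}]
For each of the finitely many sets $U_t$, take the set $I_t$ from Lemma~\ref{lem:tree}, and put
\[
 z=\frac x2+\int_0^1\chi^{I_t}\,dt .
\]
By \eqref{eq:cross}, every $B$-odd set $S$ has $z(\delta(S))\ge h(S)+(1-h(S))=1$. By \eqref{eq:join}, the tour has length at most $c(B)+c^\top z$. A vertex $v$ lies outside $U_t$ for a set of thresholds of measure $1-y_v$, so integrating \eqref{eq:tree} gives
\[
 c(B)+c^\top z\le\tfrac32c^\top x-w^\top y+\sum_{v\in V(B)}(2-y_v)w_v
 =\tfrac32c^\top x-w^\top y+\pi(V(B)).
\]
Adding the penalties outside $V(B)$, we obtain
\begin{equation}\label{eq:alg}
 \ALG\le\tfrac32c^\top x+\sum_{v\in V}\pi_v\Bigl(1-\frac{y_v}{2-y_v}\Bigr).
\end{equation}
Let $\rho=5-2\sqrt3>3/2$. The arithmetic--geometric mean inequality gives
\[
 1-\frac{y_v}{2-y_v}
 =5-\Bigl(\frac2{2-y_v}+\frac{3(2-y_v)}2\Bigr)-\tfrac32y_v
 \le\rho-\tfrac32y_v
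 =\rho(1-y_v)+\bigl(\rho-\tfrac32\bigr)y_v .
\]
The terms of \eqref{eq:alg} with $y_v=1$ vanish. Applying this bound to the others, and then Lemma~\ref{lem:scale}, yields
\[
 \ALG\le\tfrac32c^\top x+\rho\sum_{v\in V}\pi_v(1-y_v)+\bigl(\rho-\tfrac32\bigr)c^\top x\le\rho\,\LP .\qedhere
\]
\end{proof}

\section{The guarantee for Li's algorithm}\label{sec:li}

\subsection{Trees and cores}

Li's algorithm is defined through the following published result.

\begin{lemma}[Blauth and N\"agele {\cite[Lemma~12]{BN}}; see also \cite{BKN}]\label{lem:decomp}
From a rational $(x,y)$ satisfying \eqref{eq:cut} and \eqref{eq:deg}, one can find in polynomial time a list $\mathcal T$ of trees containing $r$ and a probability distribution on $\mathcal T$ such that $\Pr[e\in E(T)]\le x_e$ for all $e\in E$ and $\Pr[v\in V(T)]=y_v$ for all $v\in V$.
\end{lemma}

The \emph{core} $T_t$ is obtained from $T$ by repeatedly deleting leaves outside $U_t$. The \emph{height} $h_e$ of an edge of $T$ is the largest $y_v$ among the vertices that it separates from $r$ in $T$. Thus $e\in E(T_t)$ exactly when $t\le h_e$.

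\begin{algorithm}[H]
\caption{Li's algorithm \cite[Algorithm~1]{Li}}\label{alg:li}
\begin{algorithmic}[1]
\State Find an optimal solution $(x,y)$ subject to \eqref{eq:cut} and \eqref{eq:deg}, and apply Lemma~\ref{lem:decomp}.
\State \Return the best of the tours of $T_\gamma$, for $T\in\mathcal T$ and $\gamma\in\{y_v:v\in V\}$.
\end{algorithmic}
\end{algorithm}

The second step computes at most $|\mathcal T||V|$ matchings, so the running time is polynomial. Since $y_r=1$, every core $T_\gamma$ with $\gamma\in[0,1]$ is among those tried. We may therefore bound $\ALG$ by the expected objective value for random $T$ and $\gamma$.

\subsection{The length of a tour}

The next bound is Li's \cite[Lemma~4]{Li}. We write $\xi_+=\max\{\xi,0\}$.

\begin{lemma}\label{lem:length}
Fix $\gamma\in[0,1]$ and $0<s\le a\le1$, and put $\lambda=1/(3a-s)$. For $T$ drawn as in Lemma~\ref{lem:decomp}, the tour of $T_\gamma$ has expected length at most $\lambda c^\top x+\Ex\sum_{e\in E(T)}c_e\,\ell(h_e)$, where
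\[
 \ell(h)=\bigl(2-2\lambda\min\{h,a\}\bigr)\mathbf 1_{\{\gamma\le h\}}+2\lambda(s-h)_+ .
\]
\end{lemma}

\begin{proof}
Let $R=T_\gamma$, $R_t=T_{\max\{\gamma,t\}}$, and $P_t=E(R)\setminus E(R_t)$. Let $I_t$ join each vertex of $\odd(R_t)\setminus U_t$ to a nearest vertex of $U_t$, with ties broken in a fixed order. Then $\odd(R+P_t+I_t)\subseteq U_t$. Put
\[
 z=x+\int_0^s2\bigl(\chi^{P_t}+\chi^{I_t}\bigr)\,dt+\int_s^a\bigl(\chi^{E(R)}+2\chi^{P_t}\bigr)\,dt .
\]
Let $S$ be $R$-odd. If $t>h(S)$, the first integrand puts at least $2$ on $\delta(S)$, by \eqref{eq:cross}. The second puts at least $3$: if only one edge of $R$ crosses, the part of $R$ beyond it lies in $S$ and avoids $U_t$, so this edge is in $P_t$. If $t\le h(S)$, the integrands put at least $0$ and $1$, which is $2$ less in each case. This loss is covered by $x(\delta(S))\ge2h(S)$. Hence $z(\delta(S))\ge2s+3(a-s)=1/\lambda$, and by \eqref{eq:join} the tour has length at most $c(R)+\lambda c^\top z$.

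To bound $c(I_t)$, let $f(v)$ be the distance from $v$ to $U_t$, and put $\Phi(H)=\sum_{v\in V(H)}f(v)(\deg_H(v)-2)$. Lemma~\ref{lem:decomp}, \eqref{eq:deg}, and $f(r)=0$ give $\Ex\,\Phi(T)\le0$. Deleting a leaf $v$ with neighbor $u$ changes $\Phi$ by $f(v)-f(u)\le c_{uv}$. All terms of $\Phi(T_t)$ are nonnegative, since the leaves of $T_t$ lie in $U_t$. A vertex $v\in\odd(R_t)\setminus U_t$ has degree at least $3$ in $R_t\subseteq T_t$, so its term is at least $f(v)$. Therefore
\[
 \Ex\,c(I_t)\le\Ex\,\Phi(T_t)\le\Ex\bigl[c(T)-c(T_t)\bigr].
\]

Substitute this into $\Ex[c(R)+\lambda c^\top z]$. An edge of height $h$ is in $R$ when $\gamma\le h$, in $P_t$ when $\gamma\le h<t$, and outside $T_t$ when $h<t$. Its coefficient is thus
\[
 \bigl(1+\lambda(a-s)+2\lambda(a-h)_+\bigr)\mathbf 1_{\{\gamma\le h\}}+2\lambda(s-h)_+=\ell(h).\qedhere
\]
\end{proof}

\subsection{Nine lines below a parabola}

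\begin{proof}[Proof of Theorem~\ref{thm:li}]
Let $N=2.79934$ and $\rho=N/(N-1)<1.55576$. Draw $\zeta$ uniformly from $[1,N]$, independently of $T$, and set $\gamma=1/\zeta$; this is Li's threshold distribution in reciprocal form. A vertex $v$ lies in $T_\gamma$ with probability at least
\[
 y_v\Pr[\gamma\le y_v]\ge\frac{Ny_v-1}{N-1}=1-\rho(1-y_v).
\]
The expected penalty is therefore at most $\rho\sum_v\pi_v(1-y_v)$.

When $\zeta\in(\zeta_{i-1},\zeta_i]$, apply Lemma~\ref{lem:length} with the parameters in row $i$ below. Each row has $3\lambda_ia_i-\lambda_is_i=1$ and $0<s_i\le a_i\le1$.
\begin{center}
\begin{tabular}{clllll}
\toprule
$i$ & $(\zeta_{i-1},\zeta_i]$ & $d_i=\zeta_i-\zeta_{i-1}$ & $\lambda_i$ & $\lambda_ia_i$ & $\lambda_is_i$\\
\midrule
1 & $(1,\,1.125]$ & 0.125 & 0.4337 & 0.4337 & 0.3011\\
2 & $(1.125,\,1.378]$ & 0.253 & 0.43645 & 0.43645 & 0.30935\\
3 & $(1.378,\,1.457]$ & 0.079 & 0.439 & 0.439 & 0.317\\
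4 & $(1.457,\,N]$ & 1.34234 & 0.47 & 0.4585 & 0.3755\\
\bottomrule
\end{tabular}
\end{center}
It suffices to show that $L(h)=\Ex_\zeta[\lambda+\ell(h)]$ is at most $\rho$ for all $h\in[0,1]$. The expected length is then at most $(\Ex\lambda)\,c^\top x+(\rho-\Ex\lambda)\,\Ex\,c(T)\le\rho\,c^\top x$, and adding the penalties gives $\ALG\le\rho\,\LP$.

For $h<1/N$, we have $\lambda+\ell(h)\le3\lambda<\rho$. Otherwise let $p=1/h\in[1,N]$, and put $\Lambda=\sum_id_i\lambda_i=0.83021515$. The definition of $\ell$ gives $\frac12p(N-1)(L(h)-\rho)=\Psi(p)-p^2$, where
\begin{align*}
 \Psi(p)&=\frac{N+\Lambda}2\,p-\int_p^N\lambda\min\{1,ap\}\,d\zeta+\int_1^N\lambda(sp-1)_+\,d\zeta\\
 &=\Bigl(\frac{N+\Lambda}2+\lambda_1\Bigr)p-(\Lambda+\lambda_1)+d_4\lambda_4(1-a_4p)_+\\
 &\qquad+\sum_{i=1}^3(\lambda_{i+1}-\lambda_i)(p-\zeta_i)_++\sum_{i=1}^4d_i\lambda_i(s_ip-1)_+ .
\end{align*}
The second equality uses $a_1=a_2=a_3=1$ and $1/a_4<\zeta_1$. So $\Psi$ has nine linear pieces, and we must show that $\Psi(p)\le p^2$. On $[1,1/a_4]$,
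\[
 \Psi(p)=1.633014685\,p-0.63301535\le2p-1\le p^2 .
\]
The other eight pieces $\alpha p-\beta$ are listed below. Each row arises from the previous one by switching on one term of the two sums. The values of $\alpha$ and $\beta$ are exact.
\begin{center}
\begin{tabular}{llll}
\toprule
piece starts at & $\alpha$ & $\beta$ & $\alpha^2/4$, rounded up\\
\midrule
$1/a_4\approx1.025$ & 2.248477575 & 1.26391515 & 1.263913\\
$\zeta_1=1.125$ & 2.251227575 & 1.26700890 & 1.267007\\
$1/s_4\approx1.252$ & 2.755276245 & 1.89790870 & 1.897887\\
$\zeta_2=1.378$ & 2.757826245 & 1.90142260 & 1.901402\\
$1/s_3\approx1.385$ & 2.782869245 & 1.93610360 & 1.936091\\
$1/s_2\approx1.411$ & 2.861134795 & 2.04652545 & 2.046524\\
$1/s_1\approx1.440$ & 2.898772295 & 2.10073795 & 2.100721\\
$\zeta_3=1.457$ & 2.929772295 & 2.14590495 & 2.145892\\
\bottomrule
\end{tabular}
\end{center}
In every row $\alpha^2/4<\beta$, and hence $\alpha p-\beta\le p^2$ for all $p$.
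\end{proof}

\section{Conclusion}

Once the optimality of the LP solution is used, a single primal-dual tree and a shortest matching approximate PCTSP within $5-2\sqrt3$. Decimal computations enter only if one insists on Li's algorithm. Some precision is unavoidable in that argument, since Li showed that the inequalities behind it cannot give a factor below $1.55562$ \cite[Remark~1]{Li}. We do not know an equally short proof of Alimi's factor $3/2$.

\paragraph{AI use.}
This paper was written by Anthropic's Claude. No program was run, and all numbers on which the proofs depend are displayed above.

\end{document}
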